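# An effective local Kobayashi–Hitchin correspondence for polynomial curvature equations, without sub-solutions and over a varying base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delloque proved a local Kobayashi–Hitchin correspondence for equations that are polynomial in the curvature of a vector bundle. It holds on a fixed complex manifold, near a solution that satisfies the pointwise sub-solution condition. We replace that condition by non-degeneracy of the linearised equation and positivity of a finite-dimensional Hermitian form, and we let the complex structure of the base vary. We also make the correspondence effective. A locally polystable connection that solves the equation up to an error $\varepsilon$ lies within $C\sqrt\varepsilon$ of an exact solution in its orbit, with $C$ uniform across all walls. It follows that solutions depend $\frac12$-Hölder continuously on the equation, and that they can be chosen continuously, as Delloque expected. The exponent and the positivity hypothesis are sharp.

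## 1. Introduction

### 1.1 Setting

Let $(X,J_0)$ be a compact connected complex $n$-fold, with a Hermitian metric whose volume form $\mathrm{vol}$ has mass $1$. Let $(E,h)$ be a Hermitian vector bundle on $X$.

Fix an integer $\ell\ge1$ and $0<\alpha<1$, and write $\|\cdot\|_j$ for the $C^{j,\alpha}$ norm. Complex structures and connections are of class $C^{\ell,\alpha}$, and gauge transformations of class $C^{\ell+1,\alpha}$.

Let $\zeta=(\zeta_0,\dots,\zeta_n)$ be closed real $C^{\ell-1,\alpha}$ forms with $\deg\zeta_k=2n-2k$. For a unitary connection $A$ and a complex vector bundle $F$, put $\hat F_A=\frac{i}{2\pi}F_A$ and
$$\mu_\zeta(A)=\frac1{\mathrm{vol}}\sum_k\zeta_k\wedge\hat F_A^k,\qquad P_\zeta(F)=\sum_k k!\int_X\zeta_k\wedge \mathrm{ch}_k(F).$$
The *$P$-critical equation* [DNST] is $\mu_\zeta(A)=0$. It includes the Hermitian Yang–Mills (HYM), deformed Hermitian Yang–Mills (dHYM), $J$-, Monge–Ampère and $Z$-critical equations. It forces $P_\zeta(E)=0$. Let $\mathcal Z$ be the Banach space of all $\zeta$ with $P_\zeta(E)=0$.

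Fix $\zeta^0\in\mathcal Z$ with $\zeta^0_k$ of type $(n-k,n-k)$. Fix also a smooth unitary connection $A_0$, with covariant derivative $\nabla_0=\partial_0+\bar\partial_0$ and curvature of type $(1,1)$, such that $\mu_{\zeta^0}(A_0)=0$. Put $\mathcal E_0=(E,\bar\partial_0)$. On $\mathrm{End}\,E$-valued $(0,1)$-forms consider the Hermitian form
$$Q(v,w)=\frac1\pi\sum_{k=1}^n\sum_{j=0}^{k-1}\int_X\zeta_k^0\wedge\mathrm{tr}\big(i\,w^\dagger\wedge\hat F_{A_0}^j\wedge v\wedge\hat F_{A_0}^{k-1-j}\big).$$
The connection $A_0$ is a *sub-solution* [DMS] if the integrand is positive definite at every point of $X$.

### 1.2 Previous results

The strongest general result I know of is the following.

**Theorem (Delloque [D2, Theorems 2–4]).** *Assume that $A_0$ is a sub-solution, and keep $J_0$ fixed. For $\zeta\in\mathcal Z$ near $\zeta^0$ and of the same type, a small deformation of $\mathcal E_0$ has a solution near $A_0$ if and only if it is locally $P_\zeta$-polystable. The solution is unique modulo unitary gauge, and its gauge class depends continuously on the data.*

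This builds on work of Buchdahl–Schumacher [BS], Dervan–McCarthy–Sektnan [DMS] and Clarke–Tipler [CT]. In [D2] the sub-solution condition is described as crucial, and no modulus of continuity is obtained. Continuity before taking gauge classes is stated there as an expectation [D2, §7.2, Remark].

For the HYM equation and one fixed bundle, [D1, Theorem 3] bounds the distance from the solution to the single point $A_0$ by $O(\|\varepsilon\|+\|[\varepsilon]\|^{1/2})$, where $\varepsilon$ is the perturbation of the balanced form. García-Fernández and Tipler [GT] deform base and bundle together for a different system, the coupled Kähler–Yang–Mills equations. The recent higher-rank dHYM results [COS, CZ, LS] concern bundles with symmetry.

### 1.3 New results

Let $\mathfrak A$ be the finite-dimensional $*$-algebra of $\nabla_0$-parallel endomorphisms of $E$. Write $1=e_1+\dots+e_m$ with minimal orthogonal projections $e_j\in\mathfrak A$, and put $E_j=\mathrm{im}\,e_j$.

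Define a second-order operator $L$ on sections of $\mathrm{End}\,E$ by $\langle Lf,f'\rangle_{L^2}=Q(\bar\partial_0f,\bar\partial_0f')$. It is the linearisation of the equation (§3). Our first hypothesis is:

> **(H1)** $L$ has invertible principal symbol, and $\ker L=\mathfrak A$.

No sign is imposed on $L$. Under (H1), each class $v\in H^1(X,\mathrm{End}\,\mathcal E_0)$ has a unique representative $\hat v$ that is $Q$-orthogonal to $\mathrm{im}\,\bar\partial_0$. Put $q(v,w)=Q(\hat v,\hat w)$. Our second hypothesis is:

> **(H2)** $q$ is positive definite on $\mathrm{Ext}^1(E_k,E_j)$ for all $j\ne k$.

Every sub-solution satisfies (H1) and (H2) (Lemma 3.1). The converse fails, already for dHYM (§6.2).

A *deformation* is a pair $(J,A)$ consisting of an integrable complex structure on $X$ and a unitary connection whose curvature has type $(1,1)$ for $J$. It defines a holomorphic bundle $\mathcal E_{J,A}$. We do not assume that the summands $E_j$ deform with $J$. The *orbit* of $A$ means its orbit under the complex gauge group, acting through $J$-Dolbeault operators.

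**Definition.** A holomorphic subbundle $F\subset\mathcal E_{J,A}$ is *admissible* if its orthogonal projection $\pi_F$ satisfies $\sup_X|\pi_F-\pi|_{\rm op}\le\frac12$ for some orthogonal projection $\pi\in\mathfrak A$.

- The triple $(J,A,\zeta)$ is *locally semistable* if $P_\zeta(F)\le0$ for all admissible $F$.
- It is *locally polystable* if, in addition, every admissible $F$ with $P_\zeta(F)=0$ has an admissible complement.

On the Kuranishi family over $J_0$, these are the admissible subbundles of [D2] (Lemma 4.1). We do not require complements to be orthogonal, so that polystability is invariant under isomorphism.

The *size* of a triple is $\|J-J_0\|_\ell+\|A-A_0\|_\ell+\|\zeta-\zeta^0\|_{\ell-1}$.

**Theorem A.** *Assume (H1) and (H2). There are $\delta_0,\delta_1,C>0$ such that the following holds for every deformation $(J,A)$ and every $\zeta\in\mathcal Z$ with $(J,A,\zeta)$ of size less than $\delta_1$. Call $A'$ a nearby solution if $\mu_\zeta(A')=0$ and $\|A'-A_0\|_\ell<\delta_0$.*

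1. *The orbit of $A$ contains a nearby solution if and only if $(J,A,\zeta)$ is locally polystable. This solution is unique modulo unitary gauge. The closure of the orbit contains a nearby solution if and only if the triple is locally semistable.*

2. *To each locally semistable triple is assigned a nearby solution $S(J,A,\zeta)$ in the closure of the orbit of $A$. It lies in the orbit if the triple is locally polystable, and*
$$\|S(J,A,\zeta)-A\|_\ell\le C\,\|\mu_\zeta(A)\|_{\ell-1}^{1/2}.$$

3. *The map $S$ is continuous, as a map into the space of connections.*

4. *If $(J,A,\zeta)$ and $(J,A,\zeta')$ are both locally semistable and of size less than $\delta_1$, then*
$$\inf_{u\ \rm unitary}\|u\cdot S(J,A,\zeta)-S(J,A,\zeta')\|_\ell\le C\Big(\|\zeta-\zeta'\|_{\ell-1}+\max_j|P_{\zeta-\zeta'}(E_j)|^{1/2}\Big).$$

For $J=J_0$ and $A_0$ a sub-solution, part 1 is Delloque's correspondence in Hölder norms; see also Remark 5.1. To my knowledge, parts 2–4 are new even in that case. Corollary 5.2 proves the expectation of [D2, §7.2] in its original form.

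**Theorem B.** *Assume (H1), and that $\mathrm{ch}(E_1),\dots,\mathrm{ch}(E_m)$ are linearly independent in $H^*(X,\mathbb R)$. Let $0\neq v\in\mathrm{Ext}^1(E_k,E_j)$ with $j\ne k$.*

*(a) If $q(v,v)\le0$, part 2 of Theorem A is false. So in this setting (H2) is necessary and sufficient for the conclusions of Theorem A.*

*(b) If $q(v,v)<0$, part 1 is false too: there are triples of arbitrarily small size that solve the equation and are not locally semistable.*

*(c) If (H2) holds, the exponent $\frac12$ in parts 2 and 4 cannot be increased.*

Like [D2], this paper says nothing about solutions far from $A_0$.

**Method.** We reduce to finite dimensions with a deformed Kuranishi slice, following [S, CT, D2], and use a moment map flow, as in [DMS, O, D2]. The main new tool is Proposition 2.1, a Łojasiewicz inequality with exponent $3/4$. This exponent was obtained by Neeman [N] for linear torus actions, and by Fisher [F, Theorem 4.7] for a fixed quadratic moment map of a unitary representation. Our inequality holds for nonlinear moment maps, at all levels at once, with a constant independent of the stability parameter. It uses no analyticity.

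## 2. Moment maps in finite dimensions

### 2.1 A uniform Łojasiewicz inequality

Let a compact connected Lie group $K$ act unitarily on a finite-dimensional Hermitian space $V$. Give $\mathfrak h=i\,\mathrm{Lie}(K)$ an invariant inner product. Its elements act on $V$ by Hermitian operators $b\mapsto\xi\cdot b$. Let $B\subset V$ be the open ball of radius $R$ about $0$.

A *$\Lambda$-moment map* is a smooth $K$-equivariant map $\nu:B\to\mathfrak h$, together with a continuous family $(\omega_b)_{b\in B}$ of real bilinear forms on $V$, such that for all $\xi\in\mathfrak h$ and $v,w\in V$,
$$\langle d\nu_b(w),\xi\rangle=\omega_b(i\xi\cdot b,w),\tag{2.1}$$
$$|\omega_b(v,w)|\le\Lambda|v||w|,\qquad \omega_b(i\xi\cdot v,\xi\cdot v)\ge\Lambda^{-1}|\xi\cdot v|^2.\tag{2.2}$$
Put $\theta=\nu(0)$, a central element. In this section constants depend only on $K$, $V$, their inner products and $\Lambda$.

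Suppose that $b=b'+b''\in B$ with $b'\perp b''$, and that $\eta\in\mathfrak h$ satisfies $\eta\cdot b'=0$. Integrating (2.1) along the segments $[0,b']$ and $[b',b]$ gives
$$\langle\nu(b)-\theta,\eta\rangle=\int_0^1t\,\omega_{b'+tb''}(i\eta\cdot b'',b'')\,dt.\tag{2.3}$$
In particular, $\langle\nu(b),\eta\rangle=\langle\theta,\eta\rangle$ whenever $\eta\cdot b=0$.

**Proposition 2.1.** *There are constants $C,N$ such that, for every $\Lambda$-moment map, some set $\Sigma\subset\mathbb R$ with at most $N$ elements satisfies*
$$\mathrm{dist}\big(|\nu(b)|^2,\Sigma\big)^{3/4}\le C\,|\nu(b)\cdot b|\qquad\text{for all }b\in B.$$

*Proof.* Fix a maximal abelian subspace $\mathfrak t\subset\mathfrak h$. Let $V=\bigoplus_{w\in\mathcal W}V_w$ be the weight decomposition, with $\mathcal W\subset\mathfrak t$. For $I\subset\mathcal W$, let $\mathfrak t_I=I^\perp\subset\mathfrak t$, and let $\theta_I$ be the orthogonal projection of $\theta$ to $\mathfrak t_I$. Put $\Sigma=\{|\theta_I|^2:I\subset\mathcal W\}$.

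Both sides of the inequality are $K$-invariant, so we may assume $\xi:=\nu(b)\in\mathfrak t$. Take any $\rho>0$ with $|\xi\cdot b|\le\rho^{3/2}$, and let
$$I=\{w\in\mathcal W:|\langle w,\xi\rangle|\le\rho\}.$$
Let $b'$ be the component of $b$ in $\bigoplus_{w\in I}V_w$, let $b''=b-b'$, and let $\bar\xi$ be the projection of $\xi$ to $\mathfrak t_I$.

The vector $\xi-\bar\xi$ lies in the span of $I$, and its pairing with each $w\in I$ is at most $\rho$ in absolute value. There are finitely many possible sets $I$, so $|\xi-\bar\xi|\le C\rho$. Also $\rho|b''|\le|\xi\cdot b''|\le\rho^{3/2}$. Hence
$$|b''|\le\rho^{1/2},\qquad|\bar\xi\cdot b''|\le|\xi\cdot b''|+C\rho|b''|\le C\rho^{3/2}.$$

Every $\eta\in\mathfrak t_I$ kills $b'$, so (2.3) gives
$$|\langle\bar\xi-\theta_I,\eta\rangle|\le\Lambda|\eta\cdot b''||b''|.$$
Taking $\eta$ of unit length gives $|\bar\xi-\theta_I|\le C\rho$. Taking $\eta=\bar\xi$ gives $|\langle\bar\xi-\theta_I,\bar\xi\rangle|\le C\rho^2$. Therefore
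$$|\xi|^2-|\theta_I|^2=|\xi-\bar\xi|^2+2\langle\bar\xi-\theta_I,\bar\xi\rangle-|\bar\xi-\theta_I|^2$$
has absolute value at most $C\rho^2$. Now let $\rho$ decrease to $|\xi\cdot b|^{2/3}$. ∎

Consider the flow
$$\dot b(t)=-\nu(b(t))\cdot b(t),\qquad b(0)=b.\tag{2.4}$$
The next proof is the classical argument of Łojasiewicz and Duistermaat (see [L]), applied across all critical levels at once.

**Proposition 2.2.** *There is a constant $C_1$ with the following property. If $|b|+C_1|\nu(b)|^{1/2}<R$, the flow exists for all $t\ge0$ and converges to a point $b_\infty\in B$ with $\nu(b_\infty)\cdot b_\infty=0$. Moreover,*
$$|b_\infty-b(t)|\le C_1|\nu(b(t))|^{1/2}\qquad(t\ge0).\tag{2.5}$$
*For a smooth family $\nu_p$ of $\Lambda$-moment maps, the map $(p,b)\mapsto b_\infty$ is continuous at every such $(p,b)$ for which $\nu_p(b_\infty)=0$.*

*Proof.* We may assume that $b$ is not stationary. Put $f(t)=|\nu(b(t))|^2$. By (2.1) and (2.2), $-\dot f\ge2\Lambda^{-1}|\dot b|^2>0$. With Proposition 2.1 this gives
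$$|\dot b|\le C\,(-\dot f)\,\mathrm{dist}(f,\Sigma)^{-3/4}.$$
So the length of the trajectory after time $t$ is at most
$$C\int_0^{f(t)}\sum_{\sigma\in\Sigma}|y-\sigma|^{-3/4}dy\le8CN\,f(t)^{1/4}.$$
Take $C_1=8CN$. The trajectory stays in a compact subset of $B$ and has finite length. It therefore exists for all time and converges to a stationary point, and (2.5) holds.

For another pair $(p',b')$ and any $T$, (2.5) gives
$$|b'_\infty-b_\infty|\le C_1|\nu_{p'}(b'(T))|^{1/2}+|b'(T)-b(T)|+C_1|\nu_p(b(T))|^{1/2}.$$
As $(p',b')\to(p,b)$, the right side tends to $2C_1|\nu_p(b(T))|^{1/2}$. If $\nu_p(b_\infty)=0$, this is arbitrarily small for large $T$. ∎

### 2.2 Stability

Now let $\mathfrak A=\bigoplus_x\mathrm{End}(W_x)$ be a finite-dimensional $C^*$-algebra, with the inner product defined by a faithful trace. Let $G$ be its group of units, $K$ its unitary group and $\mathfrak h$ its Hermitian part. "Projection" means orthogonal projection.

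Let $V$ be a finite-dimensional Hermitian $\mathfrak A$-bimodule, on which multiplication by $\xi^\dagger$ on either side is adjoint to multiplication by $\xi$. The actions are $g\cdot b=gbg^{-1}$ and $\xi\cdot b=[\xi,b]$.

The bimodule $V$ is a sum of copies of the $\mathrm{Hom}(W_x,W_y)$. So each $b\in V$ is a representation of a quiver on $W=\bigoplus W_x$. Its subrepresentations are the images of the *$b$-invariant* projections $\pi\in\mathfrak A$, namely those with $(1-\pi)b\pi=0$.

Since $\theta$ is central, $\theta(\pi):=\langle\theta,\pi\rangle$ is a linear function of the dimension vector $(\dim\pi W_x)_x$. Assume $\theta(1)=0$. Call $b$ *semistable* if $\theta\le0$ on all its subrepresentations. Call it *polystable* if, moreover, each subrepresentation with $\theta=0$ has a complementary subrepresentation. Both notions are $G$-invariant. Semistability is open in $b$, because the set of projections is compact and $\theta$ is locally constant on it.

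We use the following result of King [K, Propositions 3.1 and 3.2]: *the closure of a semistable $G$-orbit contains exactly one polystable orbit, that of the direct sum of its Jordan–Hölder factors.* King takes $\theta$ integral. The real case follows, since some integral linear form has the same sign as $\theta$ on each of the finitely many dimension vectors involved.

For the quadratic moment map, the next statement is due to King and Harada–Wilkin [HW]. For the moment maps of [D2] it is proved there. We give a short proof under our hypotheses.

**Proposition 2.3.** *(a) Every zero of $\nu$ is polystable.*

*(b) Let $b$ be semistable and as in Proposition 2.2. Then $\nu(b_\infty)=0$, and $b_\infty$ lies in the unique polystable orbit in $\overline{G\cdot b}$. In particular, $b_\infty\in G\cdot b$ if $b$ is polystable.*

*Proof.* (a) Let $\nu(b)=0$, and let $\pi$ be $b$-invariant. Put $b''=\pi b(1-\pi)$. Then $[\pi,b'']=b''$ and $[\pi,b-b'']=0$. By (2.3) and (2.2),
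$$-\theta(\pi)\ge|b''|^2/2\Lambda.$$
So $\theta(\pi)\le0$. If equality holds, then $b''=0$ and $1-\pi$ is $b$-invariant.

(b) Put $\xi(t)=\nu(b(t))$, with limit $\xi_\infty$. Solve $\dot g=-\xi g$ with $g(0)=1$. Then $b(t)=g(t)\cdot b$. By (a) and King's result, it suffices to show that $\xi_\infty=0$.

Suppose not. Since $\langle\xi_\infty,1\rangle=\theta(1)=0$, the element $\xi_\infty$ has a positive eigenvalue. Let $\pi$ be its spectral projection for the positive eigenvalues. It commutes with $b_\infty$, so
$$\theta(\pi)=\langle\xi_\infty,\pi\rangle>0.$$
We construct a subrepresentation of $b$ with the same dimension vector as $\pi$, using the standard stable-subspace argument for linear ODEs. This will contradict semistability.

Choose $c>0$ smaller than every positive eigenvalue of $\xi_\infty$. For $y\in W$ put $y(t)=e^{ct}g(t)y$, and define
$$U_x=\{y\in W_x:\ y(\cdot)\in L^2(0,\infty)\}.$$
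For each arrow $a$ we have $(b_ay)(t)=b_a(t)y(t)$, and $b_a(t)$ is bounded. Hence $\bigoplus U_x$ is a subrepresentation of $b$.

Let $\kappa(y)=|\pi y|^2-|(1-\pi)y|^2$. We have $\dot y=-(\xi(t)-c)y$, and $(2\pi-1)(\xi_\infty-c)$ is positive definite. So there are $T,\gamma>0$ such that, for all $y$,
$$\tfrac{d}{dt}\kappa(y(t))\le-\gamma|y(t)|^2\qquad(t\ge T).$$

If $0\ne y\in U_x$, then $\kappa(y(t))$ is strictly decreasing for $t\ge T$ and tends to $0$ along a sequence. Hence $\kappa(y(T))>0$. Thus $\pi$ is injective on $g(T)U_x$, and $\dim U_x\le\dim\pi W_x$.

Conversely, take $T_k\to\infty$ such that the subspaces $g(T_k)^{-1}\pi W_x$ converge to a subspace $U$. Vectors in the $k$-th subspace satisfy $\kappa(y(t))\ge0$ on $[T,T_k]$. So vectors in $U$ satisfy $\kappa(y(t))\ge0$ for all $t\ge T$, and therefore
$$\gamma\int_T^\infty|y(t)|^2dt\le\kappa(y(T)).$$
Thus $U\subset U_x$, and $\dim U_x=\dim\pi W_x$. ∎

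The last lemma gives uniqueness, and Lipschitz dependence on $\nu$ when $\theta$ is fixed.

**Lemma 2.4.** *Let $\nu,\nu'$ be $\Lambda$-moment maps with $\nu(0)=\nu'(0)$ and $\sup_B|\omega-\omega'|\le\varepsilon$. Suppose that $b,b'\in B$ lie in the same $G$-orbit and that $\nu(b)=\nu'(b')=0$. Then*
$$\mathrm{dist}(K\cdot b,K\cdot b')\le4\Lambda R\,\varepsilon.$$
*In particular, the zeros of $\nu$ in one $G$-orbit form at most one $K$-orbit.*

*Proof.* After moving $b'$ by $K$, we have $b'=e^\xi\cdot b$ with $\xi\in\mathfrak h$. Decompose $b=\sum b_\lambda$ with $[\xi,b_\lambda]=\lambda b_\lambda$. The function $|e^{t\xi}\cdot b|^2=\sum e^{2t\lambda}|b_\lambda|^2$ is convex, so $e^{t\xi}\cdot b\in B$ for $0\le t\le1$. Put
$$m_\lambda=\max(1,e^{2\lambda})|b_\lambda|^2,\qquad x_\lambda=1-e^{-2|\lambda|}.$$
Integrating (2.1) along this path and using (2.2) gives
$$\langle\nu(b'),\xi\rangle\ge\frac1\Lambda\int_0^1\sum\lambda^2e^{2t\lambda}|b_\lambda|^2dt=\frac1{2\Lambda}\sum|\lambda|x_\lambda m_\lambda.$$

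For a projection $\pi$, split $b'$ into its diagonal and off-diagonal parts with respect to $\pi$. Applying (2.3) to both $\nu$ and $\nu'$ gives
$$|\langle\nu(b')-\nu'(b'),\pi\rangle|\le\tfrac\varepsilon2|[\pi,b']|^2.$$
Write $\xi=c\,1+\sum d_k\pi_k$, where the $\pi_k$ are nested spectral projections and the $d_k>0$ are the gaps between consecutive eigenvalues. Summing over the blocks of $b'$ gives $\sum_kd_k|[\pi_k,b']|^2=\sum|\lambda|e^{2\lambda}|b_\lambda|^2$. Since $\nu'(b')=0$, we get $\langle\nu(b'),\xi\rangle\le\frac\varepsilon2\sum|\lambda|m_\lambda$. With $\epsilon=\Lambda\varepsilon$, the two bounds give
$$\sum|\lambda|(x_\lambda-\epsilon)m_\lambda\le0.$$

We may assume $\epsilon\le\frac12$, since otherwise the claim is trivial. The terms of this sum fall into three groups.

- If $x_\lambda<\epsilon$, then $|\lambda|\le x_\lambda$, and the term is at least $-\epsilon^2m_\lambda$.
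- If $x_\lambda\ge2\epsilon$, the term is at least $\frac14x_\lambda^2m_\lambda$, since $|\lambda|\ge x_\lambda/2$.
- The remaining terms are nonnegative.

Hence $\sum x_\lambda^2m_\lambda\le8\epsilon^2\sum m_\lambda\le16\epsilon^2R^2$. Finally,
$$|b'-b|^2=\sum(1-e^{-|\lambda|})^2m_\lambda\le\sum x_\lambda^2m_\lambda.\qquad∎$$

## 3. The linearised equation

From now on $\mathfrak A$ is the algebra of parallel endomorphisms, with the $L^2$ inner product, and $G,K,\mathfrak h$ are as in §2.2. Let $V\cong H^1(X,\mathrm{End}\,\mathcal E_0)$ be the bimodule of harmonic $(0,1)$-forms, with the $L^2$ norm.

Elements of $\mathfrak A$ commute with $F_{A_0}$. Left and right multiplication by them commute with $\nabla_0$, $\bar\partial_0^*$ and the Green operator $\Gamma$ of the $\bar\partial_0$-Laplacian. We define Hölder norms using $\nabla_0$, so that $K$ acts isometrically.

For $\mathrm{End}\,E$-valued $1$-forms, set
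$$\Omega_{\zeta,A}(a,a')=\frac1{2\pi}\sum_k\sum_{j=0}^{k-1}\int_X\zeta_k\wedge\mathrm{tr}\big(a\wedge\hat F_A^j\wedge a'\wedge\hat F_A^{k-1-j}\big).$$
This form is skew-symmetric, and real on skew-Hermitian forms. For a Hermitian endomorphism $s$, Stokes' theorem and the Bianchi identity give the moment map identity (cf. [DMS])
$$\langle (d\mu_\zeta)_A(a),s\rangle=-\Omega_{\zeta,A}(d_A(is),a).\tag{3.1}$$
It uses only $d\zeta=0$ and involves no complex structure. It extends from smooth to Hölder data by approximation.

Write $\Omega_0$ and $\dot\mu$ for $\Omega$ and $d\mu$ at $(\zeta^0,A_0)$. For a $(0,1)$-form $v$, put $v_{\mathbb R}=v-v^\dagger$. We have $Q(v,w)=2i\,\Omega_0(w^\dagger,v)$, and $\Omega_0$ vanishes on pairs of forms of the same type. Hence
$$\Omega_0((iv)_{\mathbb R},w_{\mathbb R})=\mathrm{Re}\,Q(v,w).\tag{3.2}$$
Since $d_{A_0}(is)=(i\bar\partial_0s)_{\mathbb R}$, it follows that
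$$\langle\dot\mu(v_{\mathbb R}),s\rangle=-\mathrm{Re}\,Q(\bar\partial_0s,v).\tag{3.3}$$

Because $A_0$ is a solution, $\dot\mu$ vanishes on unitary gauge directions. So (3.3) with $v=i\bar\partial_0s'$ shows that $\langle Ls,s'\rangle$ is real for all Hermitian $s,s'$. Thus $L$ commutes with $\dagger$, and
$$\dot\mu\big((-\bar\partial_0s)_{\mathbb R}\big)=Ls.\tag{3.4}$$

Integration by parts gives $Q(v,\bar\partial_0f)=\langle Tv,f\rangle$, where
$$Tv=-\frac{i}{\pi\,\mathrm{vol}}\sum_{k,j}\zeta^0_k\wedge\hat F_{A_0}^j\wedge\partial_0v\wedge\hat F_{A_0}^{k-1-j}.$$
In particular $L=T\bar\partial_0$.

Assume (H1). The inclusions $\mathfrak A\subset\ker\bar\partial_0\subset\ker L$ are then equalities. The operator $L$ is symmetric and elliptic, so it is an isomorphism
$$\mathfrak A^\perp\cap C^{\ell+1,\alpha}\to\mathfrak A^\perp\cap C^{\ell-1,\alpha}.$$
Since $Tv\perp\mathfrak A$, the representative announced in §1.3 exists and is unique. It is $\hat v=v-\bar\partial_0L^{-1}Tv$.

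**Lemma 3.1.** *(a) A sub-solution satisfies (H1) and (H2).*

*(b) Under (H1) and (H2), $q$ is positive definite on a subspace $V'\subset V$ that contains $[\xi,v]$ for all $\xi\in\mathfrak A$ and $v\in V$.*

*Proof.* (a) The symbol of $L$ is definite, and $\ker L=\ker\bar\partial_0$. This kernel is stable under $\dagger$, so its elements are parallel. Finally, $Q>0$ implies $q>0$.

(b) For $\xi,\eta\in\mathfrak A$ we have $Q(\xi v\eta,w)=Q(v,\xi^\dagger w\eta^\dagger)$. So $v\mapsto\hat v$ is a bimodule map, and $q$ satisfies the same identity. Hence the spaces $e_jVe_k=\mathrm{Ext}^1(E_k,E_j)$ are mutually $q$-orthogonal.

If $e_j$ is not central, some partial isometry in $\mathfrak A$ identifies $E_j$ with an $E_k$, $k\neq j$. Then $e_jVe_j$ is $q$-isometric to $e_jVe_k$, so $q$ is positive definite on it.

If $e_j$ is central, then $\xi e_j\in\mathbb Ce_j$, so $e_j[\xi,v]e_j=0$. Let $V'$ be the sum of all the blocks except the $e_jVe_j$ with $e_j$ central. ∎

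## 4. Reduction to finite dimensions over a varying base

In this section we assume only (H1), unless stated otherwise. Types of forms refer to $J_0$.

### 4.1 The slice

For an almost complex structure $J$ near $J_0$, the projection onto $\Lambda^{0,1}$ along $\Lambda^{1,0}_J$ has the form
$$\mathrm{pr}_\varphi=\mathrm{pr}^{0,1}+\varphi\circ\mathrm{pr}^{1,0},\qquad\varphi\in C^{\ell,\alpha}(\mathrm{Hom}(\Lambda^{1,0},\Lambda^{0,1})).$$
We use $\varphi$ as a chart. Put $D_\varphi=\mathrm{pr}_\varphi\nabla_0=\bar\partial_0+\varphi\,\partial_0$.

The $J$-Dolbeault operator of $A_0+a$ is identified with $D_\varphi+\beta$, where $\beta=\mathrm{pr}_\varphi a$. For small $\varphi$, the map $a\mapsto\beta$ is a pointwise isomorphism from skew-Hermitian $1$-forms to $(0,1)$-forms. Write $A(\varphi,\beta)$ for the unitary connection corresponding to $\beta$. It is smooth in $(\varphi,\beta)$, and $A(0,\beta)=A_0+\beta_{\mathbb R}$. The complex gauge action is
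$$g\cdot\beta=g\beta g^{-1}-(D_\varphi g)g^{-1}.$$
Because $G$ consists of parallel endomorphisms, it acts by conjugation for every $\varphi$.

For $\varphi=0$, part (i) of the next lemma is the argument of [BS, Proposition 4.5].

**Lemma 4.1.** *Let $\varphi,\beta,\beta'$ be sufficiently $C^0$-small, with $\bar\partial_0^*\beta=\bar\partial_0^*\beta'=0$.*

*(i) If $D_\varphi f+\beta'f-f\beta=0$, then $f\in\mathfrak A$.*

*(ii) Let $F$ be a subbundle preserved by $D_\varphi+\beta$, with $\sup|\pi_F-\pi|_{\rm op}\le\frac34$ for some projection $\pi\in\mathfrak A$. Then $F$ is $\nabla_0$-parallel.*

*Proof.* (i) Write $f=f_0+f_1$ with $f_0\in\mathfrak A$ and $f_1\perp\mathfrak A$. Since $\mathfrak A=\ker\bar\partial_0$, we have $\|f_1\|_{W^{1,2}}\le C\|\bar\partial_0f_1\|_{L^2}$. The form $\beta'f_0-f_0\beta$ lies in $\ker\bar\partial_0^*$. Pairing the equation with $\bar\partial_0f_1$ therefore gives
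$$\|\bar\partial_0f_1\|_{L^2}^2\le C\big(\|\varphi\|_{C^0}+\|\beta\|_{C^0}+\|\beta'\|_{C^0}\big)\|\bar\partial_0f_1\|^2_{L^2}.$$
Hence $f_1=0$.

(ii) The bundle $F$ is the graph of a map $\psi=(1-\pi)\psi\pi$ with $|\psi|_{\rm op}\le2$. So it is the image of the idempotent $f=\pi+\psi$. Since $fD_\varphi f=0$, invariance of $F$ reads
$$D_\varphi f+(1-f)\beta f=0.$$
Split $f=f_0+f_1$ as before. Both $f$ and $f_0$ are uniformly bounded. So $(1-f)\beta f$ differs pointwise by at most $C|\beta||f_1|$ from $(1-f_0)\beta f_0$, which lies in $\ker\bar\partial_0^*$. Pairing with $\bar\partial_0f_1$ again gives $f_1=0$. ∎

Define
$$\Theta(\varphi,\beta)=(\Lambda^2\mathrm{pr}_\varphi)\big(F_{A_0}+d_{A_0}\beta+\beta\wedge\beta\big),\qquad \Psi_\varphi(\beta)=\beta+\bar\partial_0^*\Gamma\big(\Theta(\varphi,\beta)-\bar\partial_0\beta\big).$$
The connections $\nabla_0+\beta$ and $A(\varphi,\beta)$ have the same $J$-Dolbeault operator. If $J$ is integrable, their curvatures thus have the same $(0,2)$-part for $J$. In that case $(J,A(\varphi,\beta))$ is a deformation if and only if $\Theta(\varphi,\beta)=0$.

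The map $\Psi$ is smooth on $C^{\ell,\alpha}$ and commutes with conjugation by $G$. At $\varphi=0$ it is the usual Kuranishi map $\beta+\bar\partial_0^*\Gamma(\beta\wedge\beta)$. For $\varphi$ small and $b$ in a small ball $B\subset V$, the map $\beta\mapsto b+\beta-\Psi_\varphi(\beta)$ is therefore a contraction of a fixed small open ball $\mathcal O$ into a smaller ball. Let $\Phi_\varphi(b)$ be its fixed point, that is, the unique solution of $\Psi_\varphi(\beta)=b$ in $\mathcal O$.

The map $\Phi$ is smooth in $(\varphi,b)$ and takes values in $\ker\bar\partial_0^*$. It satisfies $\Phi_0(b)=b+O(|b|^2)$. We take $\mathcal O$ small enough for Lemma 4.1.

**Lemma 4.2.** *Let $b,b'\in B$.*

*(i) If $g\in G$ and $b'=g\cdot b$, then $\Phi_\varphi(b')=g\cdot\Phi_\varphi(b)$. Conversely, any complex gauge transformation $g$ taking $\Phi_\varphi(b)$ to $\Phi_\varphi(b')$ lies in $G$ and takes $b$ to $b'$.*

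*(ii) A projection $\pi\in\mathfrak A$ is $b$-invariant if and only if $(1-\pi)\Phi_\varphi(b)\pi=0$.*

*Proof.* (i) By polar decomposition, connectedness of $K$ and convexity of $|e^{t\xi}\cdot b|^2$, there is a path $g_t$ from $1$ to $g$ with $g_t\cdot b\in B$. The set of $t$ with $\Phi_\varphi(g_t\cdot b)=g_t\cdot\Phi_\varphi(b)$ is closed. It is also open, because $\Psi_\varphi$ is equivariant and is injective on $\mathcal O$. So it contains $t=1$. The converse follows from Lemma 4.1(i) and equivariance of $\Psi_\varphi$.

(ii) The map $\Psi_\varphi$ preserves the closed subspace $\{\beta:(1-\pi)\beta\pi=0\}$. This gives one implication. If $b$ lies in that subspace, so do the iterates of the contraction started at $0$. This gives the other. ∎

Let $\mathcal H$ be the space of Hermitian $C^{\ell+1,\alpha}$ endomorphisms orthogonal to $\mathfrak h$. For $s\in\mathcal H$ put
$$A[\varphi,b,s]=A(\varphi,e^s\cdot\Phi_\varphi(b)).$$
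For $\zeta\in\mathcal Z$, let $\theta_\zeta\in\mathfrak h$ be the central element with $\langle\theta_\zeta,\pi\rangle=P_\zeta(\mathrm{im}\,\pi)$ for all projections $\pi$. It is linear in $\zeta$, and $|\theta_\zeta|$ is comparable to $\max_j|P_\zeta(E_j)|$.

**Lemma 4.3.** *Every deformation $(J,A)$ sufficiently near $(J_0,A_0)$ can be written as*
$$A=u\cdot A[\varphi,b,s],$$
*with $u$ unitary, $b\in B$ and $s\in\mathcal H$. These depend continuously on $(J,A)$, and*
$$\|u-1\|_{\ell+1}+|b|+\|s\|_{\ell+1}\le C\big(\|J-J_0\|_\ell+\|A-A_0\|_\ell\big).$$
*The triple $(J,A,\zeta)$ is locally semistable (respectively polystable) if and only if $b$ is semistable (respectively polystable) for $\theta_\zeta$.*

*Proof.* Write $A=A(\varphi,\beta)$. For $s,s'\in\mathcal H$ put $g=e^{is'}e^s$. The map $(\varphi,\beta,s,s')\mapsto\bar\partial_0^*(g^{-1}\cdot\beta)$ takes values in $\mathfrak A^\perp\cap C^{\ell-1,\alpha}$. Its derivative in $(s,s')$ at the origin is $\bar\partial_0^*\bar\partial_0(s+is')$, which is an isomorphism. The implicit function theorem gives $s,s'$, smooth in $(\varphi,\beta)$, such that $\hat\beta=g^{-1}\cdot\beta\in\ker\bar\partial_0^*$.

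Integrability is gauge invariant, so $\Theta(\varphi,\hat\beta)=0$. Hence
$$b:=\Psi_\varphi(\hat\beta)=\hat\beta-\bar\partial_0^*\Gamma\bar\partial_0\hat\beta$$
is the harmonic part of $\hat\beta$. Thus $b\in B$ and $\hat\beta=\Phi_\varphi(b)$. Put $u=e^{is'}$. The estimate follows from smoothness.

Since $g$ is $C^0$-close to $1$, we have $|\pi_{gF}-\pi_F|_{\rm op}\le\frac14$ for every subbundle $F$. By Lemmas 4.1(ii) and 4.2(ii), the admissible subbundles are then exactly the $g(\mathrm{im}\,\pi)$ with $\pi$ a $b$-invariant projection. This correspondence preserves complements, and $P_\zeta(g\,\mathrm{im}\,\pi)=\theta_\zeta(\pi)$. ∎

We call $b$ the *coordinate* of $(J,A)$.

### 4.2 The reduced moment map

Write $p=(\varphi,\zeta)$ and $p_0=(0,\zeta^0)$. Let $\Pi^\perp$ be the $L^2$ projection onto $\mathfrak h^\perp$. By (3.4), the $s$-derivative of $\Pi^\perp\mu_\zeta(A[\varphi,b,s])$ at $(p_0,0,0)$ is the isomorphism $L$.

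After shrinking $B$, the implicit function theorem gives a smooth map $\sigma(p,b)\in\mathcal H$, with $\sigma(p_0,0)=0$, such that $\Pi^\perp\mu_\zeta(A[\varphi,b,\sigma(p,b)])=0$. The mean value inequality gives, for all $p$ near $p_0$, all $b\in B$ and all $s$ in a fixed small ball,
$$\|s-\sigma(p,b)\|_{\ell+1}\le C\,\|\Pi^\perp\mu_\zeta(A[\varphi,b,s])\|_{\ell-1}.\tag{4.1}$$
Put
$$\tilde A_p(b)=A[\varphi,b,\sigma(p,b)],\qquad\nu_p(b)=\mu_\zeta(\tilde A_p(b))\in\mathfrak h,\qquad\omega_p=\tilde A_p^*\,\Omega_\zeta.$$
These are smooth in $(p,b)$. After shrinking the neighbourhoods, they are bounded and Lipschitz. By uniqueness of $\sigma$, the maps $\tilde A_p$ and $\nu_p$ are $K$-equivariant.

**Proposition 4.4.** *The pair $(\nu_p,\omega_p)$ satisfies (2.1). Moreover,*
$$\nu_p(0)=\theta_\zeta,\qquad\omega_{p_0,0}(iv,v)=q(v,v)\quad(v\in V).$$
*If (H2) holds, then after shrinking $B$ there is a $\Lambda$ such that $\nu_p$ is a $\Lambda$-moment map for all $p$ near $p_0$.*

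*Proof.* Equivariance gives $d\tilde A_p(i[\xi,b])=-d_{\tilde A_p(b)}(i\xi)$ for $\xi\in\mathfrak h$. So (2.1) is the pull-back of (3.1).

The connection $\tilde A_p(0)$ is fixed by $K$, so every projection $\pi\in\mathfrak A$ is parallel for it. Chern–Weil theory gives $\langle\nu_p(0),\pi\rangle=P_\zeta(\mathrm{im}\,\pi)$.

Let $a(v)$ be the derivative of $\tilde A_{p_0}$ at $0$ in the direction $v$. Its $(0,1)$-part differs from $v$, and hence from $\hat v$, by a $\bar\partial_0$-exact form. So there are $s_1,s_2\in\mathcal H$ with
$$a(v)=\hat v_{\mathbb R}-(\bar\partial_0s_1)_{\mathbb R}-d_{A_0}(is_2).$$
By (3.3), $\dot\mu(\hat v_{\mathbb R})=0$. By (3.4), it follows that $\dot\mu(a(v))=Ls_1\in\mathfrak h^\perp$. But $\dot\mu(a(v))\in\mathfrak h$ by construction. Hence $s_1=0$.

Thus $a(v)$ and $\hat v_{\mathbb R}$ both lie in $\ker\dot\mu$, and they differ by a unitary gauge direction. By (3.1), such directions are $\Omega_0$-orthogonal to $\ker\dot\mu$. The same holds for $iv$. With (3.2) we get
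$$\omega_{p_0,0}(iv,v)=\Omega_0((i\hat v)_{\mathbb R},\hat v_{\mathbb R})=q(v,v).$$

Under (H2), Lemma 3.1(b) and continuity give $\omega_{p,b}(iv,v)\ge\Lambda^{-1}|v|^2$ for $v\in V'$ and $(p,b)$ near $(p_0,0)$. After enlarging $\Lambda$, this gives (2.2). ∎

## 5. Proof of Theorem A

Fix the ball $B$, of radius $R$, and the neighbourhood of $p_0$ given by §4. Choose $\delta_0$ so that Lemma 4.3 applies whenever $\|J-J_0\|_\ell$ and $\|A-A_0\|_\ell$ are less than $\delta_0$, and produces an $s$ for which (4.1) is valid. We will take $\delta_1$ much smaller than $\delta_0$. The constants $C$ below do not depend on $\delta_1$.

Given a triple of size less than $\delta_1$, write $A=u\cdot A[\varphi,b,s]$ and $p=(\varphi,\zeta)$.

**Part 2.** Let $\varepsilon=\|\mu_\zeta(A)\|_{\ell-1}$, so that $\varepsilon\le C\delta_1$. By (4.1), $\|s-\sigma(p,b)\|_{\ell+1}\le C\varepsilon$. Hence
$$\|A-u\cdot\tilde A_p(b)\|_\ell\le C\varepsilon,\qquad|\nu_p(b)|\le C\varepsilon.$$
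For small $\delta_1$, Proposition 2.2 applies to $b$ and gives $|b_\infty-b|\le C\varepsilon^{1/2}$. Define
$$S(J,A,\zeta)=u\cdot\tilde A_p(b_\infty).$$
Then $\|S-A\|_\ell\le C\varepsilon^{1/2}$. In particular $\|S-A_0\|_\ell<\delta_0$ if $\delta_1$ is small.

By Lemma 4.2(i), the connections $u\cdot\tilde A_p(b(t))$ lie in the orbit of $A$, and they converge to $S$. If the triple is locally semistable, Lemma 4.3 and Proposition 2.3(b) give $\mu_\zeta(S)=0$. If it is locally polystable, then $b_\infty\in G\cdot b$, so $S$ lies in the orbit.

**Part 1.** Part 2 gives both existence statements.

Conversely, let $A'$ be a nearby solution in the closure of the orbit. Then $(J,A')$ is a deformation. By Lemma 4.3 and (4.1), $A'=u'\cdot\tilde A_p(b')$ with $\nu_p(b')=0$. By Proposition 2.3(a), $b'$ is polystable.

By Lemma 4.2(i), every connection in the orbit within distance $\delta_0$ of $A_0$ has its coordinate in $G\cdot b$. By continuity, $b'\in\overline{G\cdot b}$. Semistability is open and $G$-invariant, so $b$ is semistable. If $A'$ lies in the orbit itself, then $b'\in G\cdot b$, so $b$ is polystable. Lemma 4.3 translates these statements into local semistability and local polystability.

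Two nearby solutions in the orbit have coordinates that are zeros of $\nu_p$ in $G\cdot b$. By Lemma 2.4 these coordinates differ by an element of $K$. So the solutions are unitarily equivalent.

**Part 3.** The data $u,b,p$ depend continuously on the triple. By Propositions 2.2 and 2.3(b), $b_\infty$ is continuous in $(p,b)$ at semistable points. Hence $S$ is continuous.

**Part 4.** Put $\tau=|\theta_\zeta-\theta_{\zeta'}|$, so that $\tau\le C\|\zeta-\zeta'\|_{\ell-1}$. The linear map $\zeta\mapsto\theta_\zeta$ has a bounded right inverse on its finite-dimensional image. So there is $\zeta''\in\mathcal Z$ with
$$\theta_{\zeta''}=\theta_{\zeta'},\qquad\|\zeta''-\zeta\|_{\ell-1}\le C\tau.$$
Put $p'=(\varphi,\zeta')$ and $p''=(\varphi,\zeta'')$. Let $b(t)$ be the $\nu_p$-flow from $b$, with limit $b_\infty$. Let $b'_\infty$ be the limit of the $\nu_{p'}$-flow from $b$.

We have $|\nu_{p''}(b(t))|\le|\nu_p(b(t))|+C\tau$ and $|b(t)|\le C\delta_1^{1/2}$. So for small $\delta_1$, the $\nu_{p''}$-flow started at $b(t)$ converges to a point $c_t$ with
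$$|c_t-b(t)|\le C_1\big(|\nu_p(b(t))|+C\tau\big)^{1/2}.$$
The point $b(t)\in G\cdot b$ is semistable for $\theta_{\zeta'}$. By Proposition 2.3(b), $c_t$ is a zero of $\nu_{p''}$ in the same $G$-orbit as $b'_\infty$. Lemma 2.4, applied to $\nu_{p''}$ and $\nu_{p'}$, gives
$$\mathrm{dist}(K\cdot c_t,K\cdot b'_\infty)\le C\|\zeta''-\zeta'\|_{\ell-1}\le C\|\zeta-\zeta'\|_{\ell-1}.$$
Letting $t\to\infty$, we obtain
$$\mathrm{dist}(K\cdot b_\infty,K\cdot b'_\infty)\le C\big(\|\zeta-\zeta'\|_{\ell-1}+\tau^{1/2}\big).$$
The map $\tilde A$ is Lipschitz and $K$-equivariant, and $u$ does not depend on $\zeta$. Part 4 follows. ∎

**Remark 5.1.** Delloque also treats the non-integrable members of the Kuranishi family. We used integrability only in Lemma 4.3, to show that $\Psi_\varphi(\hat\beta)\in V$. Suppose instead that $A$ is near $A_0$ and lies in the orbit of some $A(\varphi,\Phi_\varphi(b'))$. Then Lemma 4.1(i) gives $\hat\beta=g\cdot\Phi_\varphi(b')$ with $g\in G$, so $\Psi_\varphi(\hat\beta)=g\cdot b'\in V$. Membership in $V$ passes to limits. So Theorem A holds for these connections too.

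**Corollary 5.2.** *In the setting of [D2], the limits of both moment map flows $\phi_\zeta(b,t)$ and $\tilde\phi_\zeta(b,t)$ are jointly continuous in $(\zeta,b)$ on the semistable locus near $(\zeta^0,0)$, without passing to the quotient by $K$.*

*Proof.* Take $\varphi=0$, and use the background metric of [D2]. Up to a constant rescaling of time, $\tilde\phi_\zeta$ is the flow (2.4) of $\nu_p$. Likewise, $\phi_\zeta$ is the flow of $b\mapsto(1-\Pi^\perp)\mu_\zeta(A[0,b,0])$.

By (3.1), this second map satisfies (2.1) for the pull-back of $\Omega_\zeta$, and its value at $0$ is $\theta_\zeta$. At $(\zeta^0,0)$ the pull-back satisfies $\omega(iv,v)=Q(v,v)$, which is positive definite for a sub-solution. So both are families of $\Lambda$-moment maps near $(\zeta^0,0)$. Apply Propositions 2.2 and 2.3(b). ∎

## 6. Sharpness and an example

### 6.1 Proof of Theorem B

Take $J=J_0$. The $E_l$ are pairwise non-isomorphic, so $\mathfrak A=\bigoplus\mathbb Ce_l$. By Poincaré duality there is $\eta\in\mathcal Z$ with $P_\eta(E_j)=-1$, $P_\eta(E_k)=1$ and $P_\eta(E_l)=0$ for the other $l$. If $X$ is Kähler, $\eta$ can be taken of the same type as $\zeta^0$. Put $\zeta^t=\zeta^0+t\eta$ and $p_t=(0,\zeta^t)$.

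View $v$ as an element of $e_jVe_k$. Then $v\wedge v=0$. So for small $z\in\mathbb C$ we have $\Phi_0(zv)=zv$, and $A(0,zv)$ is integrable. The $G$-orbit of $v$ is $\mathbb C^*v$. The $v$-invariant projections are the sums of $e_l$ that contain $e_j$ whenever they contain $e_k$. So $v$ is polystable for $\theta_{\zeta^t}$ when $t>0$, semistable when $t=0$, and not semistable when $t<0$.

Formula (2.3) uses only (2.1), so it is available here. It shows that $\nu_{p_t}(zv)$ is orthogonal to $e_j+e_k$ and to the other $e_l$. With Proposition 4.4 it also gives
$$\langle\nu_{p_t}(zv),e_j\rangle=-t+\tfrac12|z|^2\big(q(v,v)+o(1)\big)\qquad\text{as }(t,z)\to0.\tag{6.1}$$
So $\tilde A_{p_t}(zv)$ is a solution exactly when (6.1) vanishes.

By Lemmas 4.2 and 4.3 and by (4.1), every solution $A'$ in this orbit and sufficiently near $A_0$ is unitarily equivalent to such a connection, with $0<|z|\le C\|A'-A_0\|_\ell$.

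For $t>0$, the connection $A_t=A(0,tv)$ is locally polystable. It is within $O(t)$ of $A_0$, and $\|\mu_{\zeta^t}(A_t)\|_{\ell-1}=O(t)$.

(a) Part 2 applied to $A_t$ would give a zero of (6.1) with $|z|^2=O(t)$. If $q(v,v)\le0$, this means $t\le o(t)$, which is absurd.

(b) Suppose $q(v,v)<0$ and let $t<0$ be small. The intermediate value theorem gives a zero $z_t\ne0$ of (6.1) with $z_t\to0$ as $t\to0$. The triples $(J_0,\tilde A_{p_t}(z_tv),\zeta^t)$ solve the equation and are not locally semistable.

(c) For $t>0$, zeros of (6.1) have $|z|\ge ct^{1/2}$. So every solution in the orbit is at distance at least $c't^{1/2}$ from $A_0$. Comparing with $A_t$ shows that part 2 is sharp.

For part 4, fix $A=A(0,z_0v)$ with $z_0\ne0$ small. At $t=0$ the polystable orbit in $\overline{\mathbb C^*v}$ is $\{0\}$, so $S(J_0,A,\zeta^0)=A_0$. Every unitary translate of $S(J_0,A,\zeta^t)$ is at distance at least $c't^{1/2}$ from it. ∎

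### 6.2 A dHYM wall-crossing without sub-solutions

Let $X=(\mathbb P^1)^3$, and let $x_1,x_2,x_3$ be the Fubini–Study forms of area $1$ on the factors. Put
$$\chi_\tau=x_1+x_2+\tau x_3,\qquad E_1=\mathcal O(3,3,-4),\qquad E_2=\mathcal O(-1,-1,0).$$
Let $A_0$ be the standard connection on $E=E_1\oplus E_2$. Its curvatures are $\hat F_1=3x_1+3x_2-4x_3$ and $\hat F_2=-x_1-x_2$.

With $Z_\tau=\int_X\mathrm{tr}(\chi_\tau+i\hat F)^3$, the dHYM equation is
$$\mathrm{Im}\big(e^{-i\arg Z_\tau(E)}(\chi_\tau+i\hat F)^3\big)=0.$$
One computes $Z_3(E_1)=300i$ and $Z_3(E_2)=-36i$. So at $\tau=3$ the equation reads $3\chi_3\wedge\hat F^2-\chi_3^3=0$. The connection $A_0$ solves it, because
$$\chi_3^3=18\,x_1x_2x_3,\qquad\chi_3\hat F_1^2=\chi_3\hat F_2^2=6\,x_1x_2x_3.$$

The form $Q$ is block diagonal. On $\mathrm{Hom}(E_k,E_j)$-valued forms it equals
$$\frac3\pi\int_X\chi_3\wedge(\hat F_j+\hat F_k)\wedge i\,v^\dagger\wedge v.$$
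In the basis $(x_1x_2,\,x_1x_3,\,x_2x_3)$,
$$\chi_3\hat F_1=(6,5,5),\qquad\chi_3\hat F_2=(-2,-3,-3),\qquad\chi_3(\hat F_1+\hat F_2)=(4,2,2).$$
The integrand of $Q$ is thus negative definite on the $\mathrm{End}\,E_2$ block and positive definite on the other three. So no connection near $A_0$ is a sub-solution, for either sign of the equation, and [D2] does not apply.

On the other hand, each block is definite. Hence $L$ is elliptic and $\ker L=H^0(\mathrm{End}\,\mathcal E_0)=\mathbb Ce_1\oplus\mathbb Ce_2$, which is (H1). The off-diagonal blocks are positive, which gives (H2).

The space $\mathrm{Ext}^1(E_2,E_1)=H^1(\mathcal O(4,4,-4))$ has dimension $75$. Moreover $\mathrm{Re}\,Z_\tau(E_1)=48(3-\tau)$ and $Z_\tau(E_2)=-12\tau i$. So $P_\zeta(E_1)$ has the sign of
$$\mathrm{Im}\big(Z_\tau(E_1)\overline{Z_\tau(E)}\big)=576\,\tau(3-\tau).$$

Theorem A therefore gives an $\epsilon>0$, independent of the extension class, with the following property. For $|\tau-3|<\epsilon$, a non-split extension $0\to E_1\to\mathcal E\to E_2\to0$ carries a dHYM connection for $\chi_\tau$ near $A_0$ if and only if $\tau>3$.
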